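# Exact Majorana phase diagram and inverse-square splitting in a hybrid Kitaev ladder with long-range pairing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Majorana zero modes of an open ladder in which a nearest-neighbour Kitaev chain is tunnel-coupled to a chain with pairing decaying as $l^{-\alpha}$. The count is exact for every $\alpha>0$ and every inter-leg coupling, and all other levels stay away from zero uniformly in the length $L$. For $\alpha<1$ the winding number $w$ is a half-integer, and we prove that each end carries exactly $|w|-\tfrac12$ zero modes. Their splitting is $C/L^2+O(L^{\alpha-3})$ with an explicit $C>0$, so its exponent is independent of $\alpha$. For $\alpha>1$ the largest splitting instead scales as $L^{-\alpha}$. The change from two to four zero modes occurs exactly at $\alpha=1$, with the bulk gap open.

## I. Introduction

The Kitaev chain is the standard model of Majorana zero modes (MZMs) [1]. Their use for storing quantum information depends on how many there are and on how fast their splitting vanishes with length. For short-range couplings, an integer winding number fixes the number and the splitting is exponentially small.

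Long-range (LR) pairing changes both answers [2]. For $\alpha>1$ the modes have algebraic tails [3], and Jones, Thorngren and Verresen proved a bulk-boundary correspondence for one-band chains with summable couplings [4]. They left open the multiband case and the case $\alpha<1$ where integer winding breaks down. In that regime a single chain has half-integer winding and shows massive Dirac modes (MDMs) in place of MZMs [5,6]. LR ladders [7] and multiband chains reaching winding $3/2$ [8] have been studied numerically.

Kumar, Mishra, Chotorlishvili and Mishra [9] coupled a nearest-neighbour leg to an LR leg. From finite-size spectra they inferred approximate phase boundaries, two MZMs for $\alpha<1$, four for $\alpha>1$, and a crossover between them. Such spectra cannot distinguish a zero mode from a mode of small mass.

Here we prove the zero-mode phase diagram of this ladder and obtain the splitting law. The main work concerns $\alpha<1$. There the pairing operator is unbounded and the two ends stay coupled as $L\to\infty$, so the usual index theorem does not apply. To our knowledge, neither the count nor the $L^{-2}$ law has been derived before in this regime.

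Section II defines the model and states the result. Section III treats the bulk bands, Sec. IV contains the proofs for the open ladder, and Sec. V concludes.

## II. Model

### A. Hybrid Kitaev ladder

Label the rungs $j=0,\dots,n$, with $n=L-1$. The Hamiltonian is

$$
\begin{aligned}
H={}&-t\sum_j(c_j^\dagger c_{j+1}+d_j^\dagger d_{j+1}+\text{H.c.})-2\mu\sum_j(c_j^\dagger c_j+d_j^\dagger d_j)+t_\nu\sum_j(c_j^\dagger d_j+\text{H.c.})\\
&+t\sum_j(c_jc_{j+1}+\text{H.c.})+\lambda\sum_{i<j}\frac{d_id_j+\text{H.c.}}{(j-i)^\alpha}.
\end{aligned}\tag{1}
$$

As in Ref. [9], pairing equals hopping on the upper leg. That work has $\lambda=t$, whereas we keep $\lambda$ free. We put $\tau=t_\nu/2$ and take $t,\tau,\lambda>0$ unless stated otherwise.

We identify a sequence $u_j$ with the function $\sum_j u_jz^j$, where $z=e^{ik}$. The $j$th coefficient of $F$ is $F_j$ or $[F]_j$, and $\check F(z)=F(1/z)$. The Toeplitz matrix $(F_{i-j})$ is $T_L(F)$ on the ladder and $T(F)$ on the half-line. The projections $P_+$, $P_-$ and $P_L$ keep the powers $j\ge0$, $j<0$ and $0\le j\le n$, and $\mathcal H_\pm=P_\pm L^2$. Constants in $\lesssim$ do not depend on $L$ or on site indices.

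Writing each fermion as $(\gamma+i\gamma')/2$ gives $H=-i\gamma'^{T}Q_L\gamma+\text{const}$, with $Q_L=T_L(q)$ and

$$
q=\begin{pmatrix}p&\tau\\ \tau&r\end{pmatrix},\qquad p=\epsilon+it\sin k=-\mu-\frac tz,\qquad r=\epsilon+i\lambda f.\tag{2}
$$

Here $\epsilon=-t\cos k-\mu$ and $f=\sum_{l\ge1}l^{-\alpha}\sin kl$.

### B. Energy spectrum

The Bogoliubov–de Gennes (BdG) levels are $\pm E_i$, where $E_1\le E_2\le\cdots$ are the singular values of $Q_L$. We say that there are $2N$ MZMs if $E_1,\dots,E_N\to0$ and $\liminf E_{N+1}>0$ as $L\to\infty$.

**Theorem.** Exclude $\mu=t\pm\tau$. Also exclude $\mu=-t$ if $\alpha<1$, and $\mu=-t\pm\tau$ if $\alpha\ge1$.

1. For $0<\alpha<1$ there are exactly two MZMs if $-t<\mu<t-\tau$, and none otherwise.

2. In that window,
$$
E_1=\frac{C}{L^2}+O(L^{\alpha-3}),\qquad C=\frac{\lambda\,\alpha(2-\alpha)\,\Gamma(1-\alpha)\cos(\pi\alpha/2)}{4\|\psi\|^2}>0,\tag{3}
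$$
where $\psi$ is the edge wave function given by Eq. (16) with $\Pi=1-z$.

3. For $\alpha\ge1$ there are four MZMs if $|\mu|<t-\tau$, two if $|t-\tau|<|\mu|<t+\tau$, and none otherwise. If $\alpha>1$ and $N\ge1$, then $L^\alpha E_N$ has a finite positive limit.

## III. Symmetry and dispersion relation

The symbol $q$ has real coefficients, so the ladder is in class BDI. The bulk bands are the singular values of $q(k)$, and their product is $|D|$, where

$$
D=\det q=\epsilon^2-\tau^2-\lambda tf\sin k+i\epsilon\,(t\sin k+\lambda f).\tag{4}
$$

The representation

$$
f=\frac{\sin k}{2\Gamma(\alpha)}\int_0^\infty\frac{x^{\alpha-1}\,dx}{\cosh x-\cos k}
$$

shows that $f>0$ on $(0,\pi)$. On that interval $\operatorname{Im}D$ vanishes only where $\epsilon=0$, and there $D<0$. The gap can therefore close only at $k=\pi$ or $k\to0$.

At $k=\pi$ it closes for $\mu=t\pm\tau$. At $k\to0$, with $\epsilon_0=-t-\mu$, there are three cases.

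- For $\alpha>1$, $D\to\epsilon_0^2-\tau^2$, and the gap closes at $\mu=-t\pm\tau$.
- For $\alpha=1$, $D\to\epsilon_0^2-\tau^2\pm i\pi\lambda\epsilon_0/2\neq0$.
- For $\alpha<1$, $f$ diverges and the lower band tends to $|\epsilon_0|$. The gap closes at $\mu=-t$ for every $\tau$.

Let $-2\pi w$ be the change of $\arg D$ from $k=0^+$ to $2\pi^-$. For $\alpha=1$, close the curve by the straight segment across the jump. Since $D(-k)=\overline{D(k)}$, it suffices to follow $0<k<\pi$, where $\arg D$ stays in $(0,2\pi)$ and $\operatorname{Im}D$ has the sign of $\epsilon$.

At a finite real endpoint, $\arg D$ equals $0$, $\pi$ or $2\pi$ for $\epsilon>\tau$, $|\epsilon|<\tau$ or $\epsilon<-\tau$, respectively. For $\alpha<1$ it starts at $\pi/2$ if $\epsilon_0>0$ and at $3\pi/2$ if $\epsilon_0<0$. With $\Theta$ the unit step, this gives

$$
w=\tfrac12+\Theta(\mu+t)-\Theta(\mu-t+\tau)-\Theta(\mu-t-\tau)\qquad(\alpha<1),\tag{5}
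$$

$$
w=\Theta(t-|\mu+\tau|)+\Theta(t-|\mu-\tau|)\qquad(\alpha\ge1).\tag{6}
$$

In Eq. (5), $w=3/2$ for $-t<\mu<t-\tau$, and $w=\pm1/2$ elsewhere.

Let $J$ reverse the rungs. Since $q^T=q$, the matrix $JQ_L$ is real symmetric, with eigenvalues of modulus $E_i$. This yields an estimate of Kato–Temple type [10].

**Variational estimate.** Suppose that $\liminf E_{N+1}>0$ and that real orthonormal vectors $u^1,\dots,u^N$ satisfy $\|Q_Lu^i\|\le s_L\to0$. Then $E_1,\dots,E_N$ are the moduli of the eigenvalues of the matrix $\langle Ju^i,Q_Lu^l\rangle$, up to $O(s_L^2)$.

Indeed, the part of $u^i$ orthogonal to the $N$ lowest eigenvectors has norm at most $s_L/E_{N+1}$. These parts contribute at most $s_L^2/E_{N+1}$ to each entry.

## IV. Phase diagram

In Secs. IV A–D we take $0<\alpha<1$ and put $a=\alpha/2$. Sections IV A–C allow either sign of $\lambda\ne0$, provided that $\epsilon_0\ne0$ and $D\neq0$ for $k\ne0$.

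### A. Factorization of the determinant

Let $S^\sigma$ denote the functions on the circle that are smooth for $k\neq0$ and obey $|\partial_k^lF|\le C_l|k|^{\sigma-l}$ for all $l$. Exponents add under multiplication. We use two standard facts.

- If $\sigma>-1$, then $F_j=O(|j|^{-1-\sigma})$. This follows by cutting the integral at $|k|\approx1/|j|$ and integrating by parts.
- If $0<\sigma<1$, then $F_\pm=\sum_{\pm j>0}F_j(z^j-1)$ belongs to $S^\sigma$. To see this, apply the first fact to $(1-z)^lF$, cut the series at $|j|\approx1/|k|$, and sum by parts.

Define

$$
\eta=(1-z)^a,\qquad \xi=(1-1/z)^{1-a},\qquad \varphi=\eta/\xi=\tfrac12|1-z|^\alpha\left(1-i\cot\tfrac k2\right).
$$

Then $\check\varphi=-\varphi/z$, and $\varphi$ winds by $+1/2$. Near $k=0$, the polylogarithm expansion gives $f=\Gamma(1-\alpha)\cos(\pi a)\operatorname{sgn}(k)|k|^{\alpha-1}$ plus an analytic odd function. Hence

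$$
r=\kappa\varphi+b,\qquad \kappa=-\lambda\Gamma(1-\alpha)\cos(\pi a),\qquad b-\epsilon_0\in S^\alpha.\tag{7}
$$

The function $D/(\kappa\varphi)=p+(pb-\tau^2)/(\kappa\varphi)$ lies in $\epsilon_0+S^{1-\alpha}$. It has no zeros and winds by $-m$, where $m=w+\frac12$. Taking its logarithm, we get

$$
D=\kappa\epsilon_0\,z^{-m}\varphi\,e^{V},\qquad V=V_++V_-,\qquad V_\pm\in S^{1-\alpha}.\tag{8}
$$

### B. Green's function of the singular part

Let $\beta_j(s)=\Gamma(j+1+s)/[\Gamma(1+s)\,j!]$, which is asymptotic to $j^s/\Gamma(1+s)$. Then $g_j=\beta_j(a-1)$ and $h_j=\beta_j(a-2)$ are the coefficients of $(1-z)^{-a}$ and $(1-z)^{1-a}$. The sequence $g$ is positive, decreasing and square-summable. For $j\ge1$ we have $h_j<0$, and $\sum_{l>j}|h_l|=g_j$ for all $j\ge0$.

The Duduchava–Roch formula ([11], Theorem 6.20; see also [12]) inverts $T_L\big((1-z)^{s}(1-1/z)^{s'}\big)$ whenever $s,s',s+s'>-1$. For $G_L=T_L(\varphi)^{-1}$ it reads

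$$
G_L(i,j)=\frac{\Gamma(1+a)\Gamma(a)}{\Gamma(2a)}\,\beta_i(a)\,g_j\sum_{l=\max(i,j)}^{n}\frac{h_{l-i}\,g_{l-j}}{\beta_l(2a-1)}.\tag{9}
$$

Put $\omega_n=G_L(n,n)=1+O(1/L)$. The last row and column of (9) are single terms. Together with $G_L(i,j)=G_L(n-j,n-i)$, they give

$$
G_L(i,0)=\omega_n\frac{g_ig_{n-i}}{g_n},\qquad G_L(0,j)=\omega_nY_j,\qquad Y_j=h_j\frac{\beta_{n-j}(a)}{\beta_n(a)}.\tag{10}
$$

The sum in (9) converges as $L\to\infty$, and we call the limit matrix $G$. The Schur complement identity

$$
G_L(i+1,j+1)=G_{L-1}(i,j)+G_L(i+1,0)\,G_L(0,j+1)/\omega_n
$$

and Eq. (10) identify it as

$$
G(i,j)=\sum_{l=0}^{\min(i,j)}g_{i-l}h_{j-l}=[1/\varphi]_{i-j}+\sum_{l\ge1}g_{i+l}|h_{j+l}|.\tag{11}
$$

The last sum is at most $g_ig_j$.

The difference $G_L-G$ is minus the part $l>n$ of the series (9). For such $l$ we have $g_{l-j}/\beta_l(2a-1)\lesssim L^{1-2a}g_{n-j}$. Hence

$$
0\le G_L(i,j)-G(i,j)\lesssim g_{n-i}\,L^{1-a}g_jg_{n-j}\lesssim g_{n-i}(g_j+g_{n-j}).
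$$

Combining the two bounds,

$$
\big|G_L(i,j)-[1/\varphi]_{i-j}\big|\lesssim(g_i+g_{n-i})(g_j+g_{n-j}).\tag{12}
$$

Since $1/\varphi$ is continuous, $G_L$ is uniformly bounded. For fixed $i,j$, its four corners have the limits

$$
\begin{aligned}
G_L(i,j)&\to G(i,j),&G_L(i,n-j)&\to0,\\
G_L(n-i,j)&\to g_ig_j,&G_L(n-i,n-j)&\to G(j,i).
\end{aligned}\tag{13}
$$

The upper-right limit follows from the preceding bounds. The lower-left one follows by dominated convergence in the part $l>n$ of (9), using $\omega_n\to1$. This corner couples the two ends at any distance. That corner entries of such inverses need not decay was noted in Ref. [12].

### C. Number of zero modes for $\alpha<1$

We prove that at most $|w|-\frac12$ levels can tend to zero along any sequence of lengths. Let $u^L=(x^L,y^L)$ be unit vectors with $Q_Lu^L\to0$, and set $F^L=-(\tau x^L+T_L(b)y^L)/\kappa$. Then

$$
T_L(p)x^L+\tau y^L\to0,\qquad y^L-G_LF^L\to0 .
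$$

**1. Localization.** Call a bounded sequence of vectors in $\ell^2(\mathbb Z)$ *edge-bound* if its norm on the sites farther than $R$ from both $0$ and $n$ vanishes when first $L\to\infty$ and then $R\to\infty$. Write $\approx$ for equality up to such a sequence.

Multiplication by a continuous symbol $K$ preserves edge-bound sequences, and $T_L(K)v\approx Kv$. Both claims are evident for trigonometric polynomials and extend by uniform approximation. By (12), $G_LF^L\approx F^L/\varphi$. Therefore

$$
\begin{pmatrix}p&\tau\\ \tau/(\kappa\varphi)&1+b/(\kappa\varphi)\end{pmatrix}u^L\approx0.
$$

This symbol is continuous, with determinant $D/(\kappa\varphi)\ne0$, so $u^L$ is edge-bound. Along a subsequence it converges in norm to a left half-line vector $(x,y)$ plus a reflected right half-line vector $(x',y')$. Orthonormal families have orthonormal limits, so it suffices to bound the dimension of the space of possible limits.

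Put $\kappa F=-\tau x-P_+(by)$ and $\kappa F'=-\tau x'-P_+(\check by')$. By (11) and (13), the limits obey

$$
px+\tau y\in\mathcal H_-,\qquad \eta y=P_+(\xi F),\tag{14}
$$

$$
\check px'+\tau y'=0,\qquad \eta y'=(1-z)P_+\big[(1-1/z)^{-a}F'\big]+\langle g,F\rangle.\tag{15}
$$

The bracket in (15) lies in $L^s$ for some $s>1$, because $a<1/2$. Its projection therefore lies in $L^s$ too.

**2. Left end.** The second equation in (14) gives $\xi(\tau x+ry)\in\mathcal H_-$. Since $p$ and $\xi$ contain no positive powers,

$$
\xi Dy=p\,\xi(\tau x+ry)-\tau\xi(px+\tau y)\in\mathcal H_-.
$$

By (8), the function $\Pi=\eta e^{V_+}y\in\mathcal H_+$ satisfies $z^{-m}\Pi\in\mathcal H_-$. It is thus a polynomial of degree at most $m-1$.

This polynomial determines $(x,y)$. Indeed, $y=0$ forces $P_+(\xi x)=0$, and then $x=0$ because $(1-z)^{1-a}\mathcal H_+$ is dense in $\mathcal H_+$.

Next, sum the coefficients $0,\dots,R$ of $\Pi e^{-V_+}=P_+(\xi F)$. The right side gives $\sum_jF_j(g_j-g_{j-R-1})$, with $g$ zero at negative indices. Letting $R\to\infty$ yields

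$$
\langle g,F\rangle=\Pi(1).
$$

**3. Right end.** Since $(1-z)(1-1/z)^{-a}=-z\xi$, Eq. (15) shows that $\eta y'+z\xi F'$ has no positive powers. Using $\check\varphi=-\varphi/z$, this says that $\xi(\tau x'+\check ry')\in\mathcal H_-$. Eliminating $y'$ gives $\xi\check Dx'\in\mathcal H_-$.

Now $\xi\check D=-\kappa\epsilon_0z^{m-1}\eta e^{\check V}$. Hence $\Pi'=\eta e^{\check V_-}x'$ is a polynomial of degree at most $-m$, and it determines $(x',y')$.

**4. Matching the ends.** If $m\ge1$, then $\Pi'=0$, so $x'=y'=F'=0$. Equation (15) then forces $\Pi(1)=0$, which leaves at most $m-1$ dimensions.

If $m\le0$, then $\Pi=0$ and $F=0$, and (15) makes $\eta y'/(1-z)$ integrable. But $\eta y'=-\check p\,\Pi'e^{-\check V_-}/\tau$ is continuous, with value $-\epsilon_0\Pi'(1)/\tau$ at $z=1$. Hence $\Pi'(1)=0$, which leaves at most $-m$ dimensions.

In both cases the bound is $|w|-\frac12$. For $w=\pm1/2$ this gives $\liminf E_1>0$, and for $w=3/2$ it gives $\liminf E_2>0$. Part 1 of the theorem will therefore follow from part 2.

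### D. Splitting for $\alpha<1$

Let $\lambda>0$ and $-t<\mu<t-\tau$, so that $m=2$ and $|\mu|<t$.

**1. Half-line solutions.** For a polynomial $\Pi$ of degree at most one, define $\psi^\Pi=(\psi_1,\psi_2)$ by

$$
\psi_2=\frac{\Pi\,e^{-V_+}}{(1-z)^a},\qquad \psi_1=\frac{\tau z\psi_2+A_0/\tau}{t+\mu z}.\tag{16}
$$

Here $A=zD\psi_2=\kappa\epsilon_0z^{-1}\Pi e^{V_-}/\xi$ is analytic for $|z|>1$, including infinity, and $A_0=A(-t/\mu)$. Both components lie in $\mathcal H_+$. Direct substitution gives

$$
\chi=q\psi^\Pi=\Big(-\frac{A_0}{\tau z},\ \frac{A_0-A}{t+\mu z}\Big),\qquad
\psi^\Pi\!\cdot\chi=\frac{D\psi_2^2}{p}-\frac{A_0^2}{\tau^2z(t+\mu z)}.\tag{17}
$$

Thus $\chi$ is integrable and contains only negative powers. The matching condition $\Pi(1)=0$ selects $\psi=\psi^{1-z}$. Its tail on the LR leg is asymptotic to $j^{\alpha/2-2}/\Gamma(\alpha/2-1)$.

**2. An exact finite profile.** Put $\Phi=z^{-2}\varphi=-\check\varphi/z$. By (10), $[\check\varphi Y]_j=\delta_{j0}/\omega_n$ for $0\le j\le n$.

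To find the next coefficient, pad $Y$ with a zero. Multiply the resulting row by $T_{L+1}(\varphi)$ and then by the last column of $G_{L+1}$. The result is

$$
0=\frac{G_{L+1}(0,L)}{\omega_n}+[\check\varphi Y]_L\,\omega_L .
$$

Therefore

$$
P_L(\Phi Y)=\vartheta z^n,\qquad \vartheta=\frac{h_L}{\omega_n\beta_L(a)}=-\frac{a(1-a)}{L^2}+O(L^{-3}).\tag{18}
$$

From now on take $\Pi=1-z+a(1-a)z/L$ and $Y^0=\Pi(1-z)^{-a}$. Then $Y^0_j=h_j(1-aj/L)$, and $\Phi Y^0$ is integrable with only negative powers. For $j\le n$,

$$
\frac{\beta_{n-j}(a)}{\beta_n(a)}=\prod_{i=0}^{j-1}\Big(1+\frac a{n-i}\Big)^{-1}=1-\frac{aj}L+O\Big(\frac{j^2}{L^2}\Big).
$$

So the difference $\delta^0=Y-Y^0$ obeys, for all $j\geq0$,

$$
|\delta^0_j|\lesssim L^{-1}(j+L)^{a-1}.\tag{19}
$$

**3. Trial vector.** The function $\sigma=\psi_2-Y^0=Y^0(e^{-V_+}-1)$ lies in $S^{2-3a}+L^{-1}S^{1-3a}$. Its tail $\rho=(1-P_L)\sigma$ therefore satisfies $|\rho_j|\lesssim L^{-1}j^{3a-2}$ for $j\ge L$. Likewise, $|[\psi_1]_j|\lesssim L^{-1}j^{a-1}$ there. Set

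$$
u=(P_L\psi_1,\ Y+P_L\sigma),\qquad \delta=u-\psi^\Pi=\big((P_L-1)\psi_1,\ \delta^0-\rho\big).
$$

Both $\delta$ and $\rho$ obey the bound (19). Hence $\|\delta\|\lesssim L^{a-3/2}$ and $\|u\|^2=\|\psi\|^2+O(1/L)$.

Write $q=B+\kappa\Phi\,e_2e_2^T$, where $e_2$ selects the LR leg. By (7), $B$ is bounded. Equations (17) and (18) give

$$
Q_Lu=P_L(B\delta)+\kappa e_2\big[\vartheta z^n-P_L(\Phi\rho)\big].
$$

Since $\Phi_j=O(|j|^{-2a})$, for $0\le i\le n$ we have

$$
|[\Phi\rho]_i|\lesssim L^{-1}\sum_{j\ge L}(j-n)^{-2a}j^{3a-2}\lesssim L^{a-2}.
$$

It follows that

$$
\|Q_Lu\|^2\lesssim L^{\alpha-3}.\tag{20}
$$

**4. Energy.** We have $\langle Ju,Q_Lu\rangle=[u\cdot qu]_n$ and $[\Phi Y^2]_n=\vartheta$. Pointwise on the circle,

$$
u\cdot qu=\delta\cdot q\delta+2u\cdot\chi-\psi^\Pi\!\cdot\chi,\qquad
\Phi Y^2=\Phi(\delta^0)^2+2Y\Phi Y^0-\Phi(Y^0)^2.
$$

The two middle terms contain only powers below $n$. Subtracting $\kappa$ times the second identity from the first gives

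$$
\langle Ju,Q_Lu\rangle-\kappa\vartheta=[\delta\cdot B\delta]_n+\kappa[\Phi\rho(\rho-2\delta^0)]_n-\big[\psi^\Pi\!\cdot\chi-\kappa\Phi(Y^0)^2\big]_n.\tag{21}
$$

Each bracket is integrable, and we show that each term is $O(L^{\alpha-3})$.

The first is at most a constant times $\|\delta\|^2$.

In the second, $\Phi$, $\delta^0$ and $\rho$ are at most as singular as $|k|^{2a-1}$, $|k|^{-a}$ and $1+|k|^{1-3a}$. Hölder's inequality thus allows us to convolve their coefficients, as we did for $\Phi\rho$ above. This bounds the term by a constant times

$$
L^{-2}\sum_{j\ge L}j^{3a-2}\sum_{i\ge0}(i+j-n)^{-2a}(i+L)^{a-1}\lesssim L^{-2}\sum_{j\ge L}j^{2a-2}\lesssim L^{\alpha-3}.
$$

In the third, the rational term of (17) has an exponentially small $n$th coefficient. What remains is

$$
\kappa\Phi(Y^0)^2\Big(\frac{\epsilon_0}{p}e^{V_--V_+}-1\Big)\in S^{2-\alpha}+L^{-1}S^{1-\alpha}+L^{-2}S^{-\alpha}.
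$$

Its $n$th coefficient is $O(L^{\alpha-3})$.

Section IV C gave $\liminf E_2>0$, so the variational estimate applies. With (20) it yields

$$
E_1=\frac{|\kappa\vartheta|}{\|\psi\|^2}+O(L^{\alpha-3}),
$$

which is Eq. (3). This proves parts 1 and 2.

As $\tau\to0$ at fixed $|\mu|<t$, Eq. (16) gives $\|\psi\|^2\sim A_0^2/[\tau^2(t^2-\mu^2)]$, where $A_0$ has a nonzero limit. Thus $C\propto\tau^2$ at weak coupling. Any nonzero tunnelling turns the exponential splitting of the upper leg into an $L^{-2}$ law.

### E. The regime $\alpha\ge1$

Here $q$ is bounded and piecewise continuous, and two published results apply.

- If $T(q)$ and $T(\check q)$ are Fredholm, exactly $\dim\ker T(q)+\dim\ker T(\check q)$ singular values of $T_L(q)$ tend to zero, and the rest stay bounded away from zero [13].
- A scalar $T(D)$ is Fredholm if the curve $D$, with its jumps closed by segments, avoids zero. Its index is then minus the winding number, and either its kernel or its cokernel is trivial [11].

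Because $p$ has no positive powers, $T(p)T(r)=T(pr)$. Block row and column operations therefore reduce $T(q)$ to $\operatorname{diag}(1,T(D))$. Since $T(\check q)=T(q)^T$, we obtain $N=w$, with $w$ given by (6).

Now let $\alpha>1$ and $N\ge1$. The functions with $\sum_j(1+|j|)^\alpha|F_j|^2<\infty$ form a Banach algebra of absolutely convergent series, and it contains $r$ and $D$. It therefore contains the Wiener–Hopf factors in $D=z^{-N}D_+D_-$ and their inverses. The kernel of $T(q)$ consists of the vectors

$$
\psi_2=\Pi/D_+,\qquad \psi_1=-P_+(r\psi_2)/\tau,\qquad \deg\Pi<N .
$$

Truncate a real orthonormal basis $\psi^i$ to the rungs $j<L/3$, and call the results $u^i$. Then $\|Q_Lu^i\|^2=o(L^{-\alpha})$. Only the LR pairing connects $u^l$ to $Ju^i$, so dominated convergence gives

$$
L^\alpha\langle Ju^i,Q_Lu^l\rangle\to\tfrac12\lambda v_iv_l,\qquad v_i=\psi^i_2(z=1).
$$

The vector $v$ is nonzero, because $\Pi=1$ is allowed. The variational estimate yields $L^\alpha E_N\to\lambda\|v\|^2/2$, which completes the proof of part 3.

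### F. Reversed pairing sign

Let $\alpha<1$, $|\mu|<t$ and $\lambda<0$, which corresponds to a phase difference $\pi$ between the legs. The factors $p$ and $r$ contribute $1$ and $-1/2$ to $w$. Hence $w=1/2$ whenever $\tau^2<\inf_k|pr|$, and Sec. IV C gives $\liminf E_1>0$.

The trial vector $x_j=(-\mu/t)^j$, $y=0$ gives $\limsup E_1\le\tau$. For small $\tau$ this is below the bulk gap. Reversing the sign therefore turns the MZM pair into a subgap level whose mass survives as $L\to\infty$.

## V. Conclusion

The boundaries $\mu=t\pm t_\nu/2$ and, for $\alpha<1$, $\mu=-t$, estimated numerically in Ref. [9], are exact. Two features of that phase diagram need revision. First, there are no MZMs below $\mu=-t$ when $\alpha<1$, although one of the intervals listed there extends to $-t-t_\nu/2$. Second, the number of MZMs has no crossover window in the thermodynamic limit. For $|\mu|<t-t_\nu/2$ it jumps from two to four exactly at $\alpha=1$, with the bulk gap open.

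For $\alpha<1$, the matching condition between the ends removes one half-line solution and leaves $|w|-\frac12$ zero modes per end. Their splitting $L^{-2}$ is much smaller than their tail $L^{\alpha/2-2}$. It also decays faster than the largest splitting for $1<\alpha<2$.

The proofs use equal pairing and hopping on the upper leg. They show that any MDM has a nonzero limiting mass, but they do not count the MDMs or give their energies. The splitting at $\alpha=1$, and the exact order of the smaller splitting in the four-MZM phase, are not determined here.

## Data availability

The work is analytical, and no data were generated.
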